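# A square-root threshold for approximating the local crossing number

Claude

*Autonomous unpublished manuscript*

## Abstract

The local crossing number lcr(G) is the least k such that G can be drawn with at most k crossings on each edge. We prove that, for every ε > 0, it is NP-hard to distinguish 1-planar n-vertex graphs from graphs with lcr(G) > n^{1/2−ε}. Previously only constant approximation factors had been excluded, and for 1-planar graphs the best known gap was 1 versus 2. Our hardness holds on graphs of feedback vertex number 2, on near-planar graphs of pathwidth 4, and on graphs with only eight vertices of degree above 3. For feedback vertex number 2 we also give an O(√n log n)-approximation algorithm, so the optimal exponent on that class is exactly 1/2.

## 1. Introduction

A graph is *k-planar* if lcr(G) ≤ k. It is *near-planar* if deleting some edge makes it planar. Its *feedback vertex number* fvs(G) is the least number of vertices whose deletion leaves a forest.

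### Previous results

Recognizing 1-planar graphs is NP-complete [8, 11], even for near-planar graphs [2] and for graphs of bounded bandwidth [1]. To our knowledge, the two strongest inapproximability results are the following.

* Urschel and Wellens [14] showed that, for each fixed k ≥ 1, it is NP-hard to distinguish lcr(G) ≤ k from lcr(G) ≥ 2k. They asked for the true gap for fixed k (their Question 1) and for the best approximation ratio (their Question 2).
* Gima, Kobayashi and Okada [7] excluded every constant approximation ratio, even when fvs(G) ≤ 2. Their gap is inherited from the inapproximability of bandwidth, and their threshold k grows with the input. They also proved that testing 1-planarity is NP-complete on near-planar graphs with fvs(G) ≤ 3 and pathwidth at most 4.

These results leave room for a polylogarithmic approximation. They even leave room for a polynomial-time algorithm that draws every 1-planar graph with two crossings per edge.

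### New results

**Theorem 1.** For every fixed ε ∈ (0, 1/2), it is NP-hard to distinguish n-vertex graphs with lcr(G) ≤ 1 from those with lcr(G) > n^{1/2−ε}. This holds on each of the following classes:

* (a) graphs with fvs(G) ≤ 2, and hence treewidth at most 3;
* (b) near-planar graphs with fvs(G) ≤ 3 and pathwidth at most 4;
* (c) graphs in which all but eight vertices have degree at most 3.

In particular, distinguishing lcr(G) ≤ k from lcr(G) ≥ ck is NP-hard for all fixed k ≥ 1 and c > 1. This settles Question 1 of [14]. Unless P = NP, one cannot even draw a given 1-planar graph in polynomial time with n^{0.499} crossings per edge. The bounds in (a) cannot be lowered, since graphs of feedback vertex number 1 or treewidth 2 are planar.

**Theorem 2.** There is a deterministic polynomial-time algorithm that draws every n-vertex graph G with fvs(G) ≤ 2 with O(lcr(G)·√n log n) crossings per edge.

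Thus, unless P = NP, the best approximation ratio on the class considered in [7] is n^{1/2±o(1)}. We do not prove a matching upper bound for all graphs.

### Ideas and credit

Our graphs have two poles, joined to other vertices by bundles of paths of length two. This frame, and the use of bandwidth and bin packing as source problems, come from [7] and its predecessors [8, 10, 14].

Those reductions count crossings exactly. We instead build two kinds of wall and two kinds of path. Each kind of path passes through one kind of wall cheaply, but cannot pass through the other even with K crossings per edge. The size grows only as K², and no PCP machinery is needed. The algorithm exploits the same phenomenon: a path that stays next to only one pole can get around every obstacle in O(√n) steps.

### Conventions

Edges are drawn as simple arcs with finitely many transversal crossings, and no three edges cross at one point. Adjacent edges may cross. We move freely between the plane and the sphere, and use four standard facts.

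* **(F1)** If a closed curve avoids points a and b, then all a–b curves in general position cross it the same number of times modulo 2.
* **(F2)** A family of t ≥ 2 internally disjoint simple u–v arcs cuts the sphere into t cyclically arranged discs, each bounded by two consecutive arcs. Any two of these faces are separated by the union of some two of the arcs.
* **(F3)** Under any continuous map of K₃,₃ to the plane, the images of some two non-adjacent edges meet (van Kampen, Hanani; see [13]).
* **(F4)** Let G^(q) be obtained by replacing each edge of G with a path of q edges. If lcr(G) ≤ q, then G^(q) is 1-planar. Also, lcr(G) ≤ q·lcr(G^(q)).

## 2. The gap construction

A *diagram* is a graph D with the following data.

* Each vertex is either *plain* or a *wall*. There are at least three walls, and each wall is red, blue or black.
* Each edge is *rigid*, *red* or *blue*. Both ends of a red or blue edge are plain.

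A *layout* of D places its vertices at distinct points of a circle. For each edge, one of the two open arcs between its ends, called *its arc*, must contain

* no wall, if the edge is rigid;
* no walls other than red ones, if the edge is red;
* no walls other than blue ones, if the edge is blue.

The intervals between consecutive walls are the *gaps*.

Let d = |V(D)| + |E(D)|. For an integer K ≥ 1, put

$$M=20dK,\qquad L=2dM,\qquad T=2dLK.$$

We construct a graph G(D,K). Start with the vertices of D, its rigid edges, and two new vertices u and v, the *poles*. Join each wall to each pole by a *bundle* of paths of length two, called *spokes*, with the following sizes.

| wall | spokes to u | spokes to v |
|---|---|---|
| red | M | T |
| blue | T | M |
| black | T | T |

Bundles of size M are *thin* and bundles of size T are *thick*.

Replace each red or blue edge by a path with L edges, its *track*. Join every inner vertex of a red track to u, and every inner vertex of a blue track to v. These last edges are *tethers*.

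The graph G(D,K) has O(d⁴K²) vertices and edges.

**Lemma 3.** If lcr(G(D,K)) ≤ K, then D has a layout.

*Proof.* Fix a K-planar drawing. Call an edge *protected* if it is rigid, or is the first or last edge of a track, or is the first or last tether of a track. There are at most 4d protected edges.

Choose one spoke from each of the at most 2d bundles, uniformly and independently. We bound the expected number of crossings of three kinds.

1. *Between chosen spokes of different bundles.* A spoke has at most 2K crossings, so the expectation is at most 2d·2K/M = 1/5.
2. *Between a chosen spoke and a protected edge.* The expectation is at most 4dK/M = 1/5.
3. *Between a chosen spoke of a thick bundle and a track.* The expectation is at most dLK/T = 1/2.

The sum is less than 1, so some choice has no crossing of any of these kinds.

For each wall w, take a simple u–w arc α_w and a simple w–v arc β_w inside its two chosen spokes. The arcs γ_w = α_w ∪ β_w are simple and internally disjoint, so (F2) applies. Place the walls on a circle in the cyclic order of these arcs. Place each plain vertex in the gap corresponding to the face that contains it. The interior of a rigid edge lies in a single face, so all rigid edges satisfy the layout condition.

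Consider a red edge xy with track x = p₀, p₁, …, p_L = y, and any wall w. For 1 ≤ i ≤ L−2, the triangle u pᵢ pᵢ₊₁ has at most 3K < M crossings. It therefore misses some w–v spoke. By (F1), it crosses β_w an even number of times.

Sum over these triangles modulo 2. Every tether other than the first and last occurs twice and cancels. The two extreme tethers and the two extreme track edges are protected. Hence the track crosses β_w an even number of times.

If w is not red, its bundle to u is thick, so the track does not cross α_w at all. Thus the track crosses γ_w an even number of times for every wall w that is not red.

Suppose both circular arcs between x and y contained a non-red wall, say w and w′ respectively. Then γ_w ∪ γ_{w′} would separate x from y, and the track would cross it an odd number of times. This contradiction proves the layout condition for red edges. Blue edges are symmetric. ∎

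**Lemma 4.** If D has a layout, then lcr(G(D,K)) = O(d), with an absolute implied constant.

*Proof.* Draw all spokes without crossings, with the walls in the cyclic order of the layout. There is one face for each gap, and one face between any two consecutive spokes of a bundle. Put the plain vertices and the rigid edges in the appropriate gap faces.

Following the arc of a red edge gives a sequence of at most dM+1 distinct faces, all incident with u. Consecutive faces are separated by a spoke of a thin bundle. (If both ends lie in one gap, use only that face.) For now, give the track one inner vertex in each of these faces, and draw each tether inside the face of its vertex. Treat blue edges symmetrically.

Each spoke is crossed at most d times. Each face contains O(d) pieces of edges. Identifying the face with a round disc and drawing the pieces as straight segments gives O(d) crossings per edge.

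It remains to lengthen each track to L edges. Slide one inner vertex along its tether until it is next to the pole, dragging its two track edges along the old tether. There, replace it by a crossing-free fan with the required number of vertices. Doing this for all tracks increases the bound by only a constant factor. ∎

## 3. Proof of Theorem 1

We give three polynomial-time reductions to the problem of deciding whether a diagram has a layout.

A *q-gate* between walls w and w′ is a path w, x₀, …, x_{2q+1}, w′ whose inner vertices are new and plain. Its first and last edges are rigid. The remaining edges are red, blue, red, …, red, so exactly q are blue.

**Lemma 5.** Suppose each blue wall of D is joined by rigid edges to two red walls. In any layout, and for any q-gate between w and w′, one of the open arcs between w and w′ contains no black wall and at most q blue walls.

Conversely, given such an arc, the inner vertices of a q-gate can be placed in order along it so that all edges of the gate satisfy the layout condition.

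*Proof.* The closed arcs of the gate's edges have a connected union containing w and w′. So they cover one of the two open arcs between w and w′. Each wall in this arc lies in the open arc of some gate edge. Hence it is not black, and if it is blue then that edge is blue. The two walls next to a blue wall on the circle are red, so the arc of a blue edge contains at most one wall.

For the converse, put a short blue edge across each blue wall, and put any surplus blue edges in short intervals without walls. Put x₀ next to w and x_{2q+1} next to w′. The red edges then pass only red walls. ∎

### Class (a)

It is NP-complete to decide whether a given tree has bandwidth at most a given b ≥ 1 [5]. That is, one asks whether its vertices can be ordered so that adjacent vertices are at most b positions apart.

For each vertex t of the tree, create a blue wall w_t and join it rigidly to two private red walls. For each edge tt′, add a (b−1)-gate between w_t and w_{t′}. Add one isolated black wall.

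Given a layout, cut the circle at the black wall. By Lemma 5, the order of the blue walls has bandwidth at most b. Conversely, given such an order, place the red–blue–red triples in that order and apply the converse part of Lemma 5.

The diagram is a forest. Hence G(D,K) − {u,v} is a forest.

### Class (b)

We use bin packing with numbers written in unary, which is NP-complete [6]. We are given b ≥ 3 bins of capacity B and positive integers s_j with sum bB. The question is whether the integers fit into the bins.

Create black walls z₁, …, z_b, and join cyclically consecutive ones by B-gates. For each j create an *item*: a rigid path of 2s_j+1 walls coloured red, blue, …, red.

In a layout, the black walls cut the circle into b intervals. Lemma 5 assigns to each gate one of these intervals, containing at most B blue walls. Since b ≥ 3, different gates receive different intervals. Each item lies in a single interval, so we obtain a packing.

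Conversely, given a packing, we draw G(D,K) with at most one crossing per edge. Put u and v at the north and south poles of the sphere. Put the walls on the equator, with the items of bin i one after another between zᵢ and zᵢ₊₁. Draw the item edges along the equator. Let the spokes follow meridians outside tiny neighbourhoods of the walls.

The gates form a cycle. Draw it once around the sphere, monotone in longitude and passing through the black walls. Otherwise it stays north of the equator, except for one dip south of each blue wall. Each bin has exactly B blue walls, so we can let the dips be the blue tracks, with their inner vertices in the south.

Each thin spoke and each item edge is crossed once, and no thick spoke is crossed. A red track has at most 2M crossings and a blue track has M+2. So the vertices of the tracks can be placed to leave at most one crossing on each edge. The tethers follow meridians and cross nothing.

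Finally, G(D,K) − {u,v} consists of one cycle and some paths, with pendant leaves attached. Deleting one vertex of the cycle leaves a forest of caterpillars, which has pathwidth at most 1. So G(D,K) has feedback vertex number at most 3 and pathwidth at most 4. After deleting one edge of the cycle, we can put all the resulting paths on a line, with u above and v below. Hence G(D,K) is near-planar.

### Class (c)

We reduce from not-all-equal 3-SAT without negations, which is NP-complete [12]. The gadget is related to the hardness of retraction to reflexive cycles [3].

Take six walls wᵢ (i ∈ ℤ₆), alternately red and blue, and join them in a cycle by rigid edges. This fixes their cyclic order. Number the gaps so that wᵢ lies between gaps i and i+1.

A red edge now says that its ends lie in the same gap or in the two gaps beside one red wall. Blue edges are similar. Join plain vertices x and y by both a red–blue path and a blue–red path, with new plain midpoints. This says exactly that their gaps are at distance at most 1 in the 6-cycle. Two such gadgets in series express distance at most 2.

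For each variable p, create plain vertices pᵢ (i ∈ ℤ₆). Join pᵢ rigidly to wᵢ, and require pᵢ and pᵢ₊₁ to be at distance at most 1. Then pᵢ lies in gap i+tᵢ for some tᵢ ∈ {0,1}, and the requirement reads tᵢ₊₁ ≤ tᵢ. So all six tᵢ are equal. Their common value is the truth value of p.

For each clause {p,q,r}, create a plain vertex required to be within distance 2 of each of

$$p_0,\ p_1,\ q_2,\ q_3,\ r_4,\ r_5 .$$

Each of these six vertices forbids only the gap opposite to it. So the clause vertex can be placed if and only if they do not occupy all six gaps.

If the three truth values are equal, they do occupy all six. Otherwise some cyclically consecutive pair in the list has values 1 and 0, in that order, and shares a gap. Thus a layout exists exactly when the formula has a not-all-equal assignment.

Finally, replace each plain vertex of degree above 3 by a rigid path of plain vertices, each receiving one of its edges. This does not affect whether a layout exists. Now only the poles and the six walls have degree above 3 in G(D,K).

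### Choice of parameters

Let K = d^{⌈2/ε⌉}. In cases (a) and (c), let q = O(d) be the bound of Lemma 4. In case (b), let q = 1. Output G = G(D,K)^(q). Subdivision preserves classes (a) and (c), and G has n = O(d⁵K²) vertices, which is polynomial in d.

In a yes-instance, G is 1-planar. In a no-instance, Lemma 3 and (F4) give lcr(G) > K/q. Since K^{2ε} ≥ d⁴,

$$n^{1/2-\varepsilon}=O(d^{5/2}K^{1-2\varepsilon})=O(K/d^{3/2}).$$

This is at most K/q once d exceeds a constant, and smaller instances can be solved directly. Theorem 1 follows. ∎

## 4. Proof of Theorem 2

Planar inputs are drawn without crossings. Otherwise, find vertices u and v, again called poles, such that F = G − {u,v} is a forest. We describe a procedure that, given k ≥ lcr(G), draws G with O(k√n log n) crossings per edge. Running it for every k ≤ |E(G)| and keeping the best drawing produced proves the theorem. A k-planar drawing of G is used only in the analysis.

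The plan is to put the vertices of F into a row of *stations* between the poles. Certain heavy vertices obstruct this row. At each of them, the row splits into a branch next to u and a branch next to v.

### 4.1 Skeleton and bushes

First subdivide every edge once. This keeps F a forest, does not increase lcr, and costs a factor of 2 in the final drawing. Let n now be the new number of vertices, and put ℓ = ⌈√n⌉. The graph has at most 3n edges.

Set aside the components of F with at most ℓ vertices. Each has at most 3ℓ edges, counting those to the poles, so it can be drawn in a private lens between u and v with O(ℓ) crossings per edge. Our main drawing will have u and v on a common face, where these lenses fit.

Root the remaining trees. Distances below are measured in F. The *skeleton* S consists of the vertices with more than ℓ descendants, counting the vertex itself. It is closed under taking ancestors and has at most ℓ leaves. Consequently:

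* **(S1)** S can be partitioned into at most ℓ descending paths.
* **(S2)** At most 2|A|+ℓ skeleton edges are incident with a set A ⊆ S.
* **(S3)** At most ℓ+1 skeleton edges leave a connected set A ⊆ S.

A *twig* of x ∈ S is the subtree rooted at a child of x outside S. It has at most ℓ vertices. The *bush* B(x) consists of x and its twigs. We write B(A) for the union of the bushes of A.

A set Y ⊆ V(F) *touches* a pole if it contains a neighbour of that pole. Let μ(Y) be the maximum number of edge-disjoint u–v paths in G[Y ∪ {u,v}]. By Menger's theorem, this is also the minimum size of a u–v edge cut in that graph. Clearly μ(Y) ≤ |Y|.

**Lemma 6.** Fix a constant c. Let x ∈ V(F), and let Y₁, …, Y_t be disjoint subsets of V(F)∖{x} with μ(Yᵢ) ≤ a. Suppose every vertex of each Yᵢ is joined to x by a path in F of length at most cℓ that avoids the other sets Y_j. Then Σᵢ μ(Yᵢ) = O(a+kℓ).

*Proof.* Take a maximum family of edge-disjoint u–v paths through each Yᵢ, and let N be their total number. For each path fix a *connector*: a path from x as in the hypothesis, stopped at its first vertex on that path.

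Choose three of the N paths independently and uniformly.

* Two of them come from the same Yᵢ with probability at most 3a/N.
* Two distinct chosen paths cross with probability at most 9nk/N², since the drawing has at most 3nk/2 crossings.
* The connector of one crosses another chosen path with probability at most 6ckℓ/N.

If N exceeds a sufficiently large multiple of a+kℓ, some choice avoids all three events. The paths and connectors then give a map of K₃,₃, with one side {u,v,x}, in which non-adjacent edges have disjoint images. This contradicts (F3). ∎

Applying Lemma 6 to the twigs of x gives

$$\mu(B(x)\setminus\{x\})=O(k\ell).\tag{1}$$

In particular, only O(kℓ) twigs of x touch both poles.

Put θ = Ckℓ, where C is a large absolute constant fixed in Lemma 7. Call x ∈ S *heavy* if at least 2θ of its twigs touch u and at least 2θ touch v. Otherwise call x *light*. Because of the initial subdivision, heavy vertices are adjacent neither to each other nor to the poles.

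For each heavy vertex, fix θ paths to u and θ paths to v through 2θ distinct twigs. We again call these paths spokes. Each has at most ℓ+1 edges.

If x is light, then μ(B(x)) = O(kℓ). Indeed, suppose fewer than 2θ twigs touch v. Then at most 2θ edge-disjoint u–v paths in the bush pass through x, and (1) bounds the others.

Give each light vertex x the *weight* ω(x) = 1+μ(B(x)), which is at most 2|B(x)|. Give heavy vertices weight 0. Then:

**(2)** For x ∈ S and 0 ≤ j ≤ 8ℓ, the skeleton vertices at distance exactly j from x have total weight O(kℓ).

For j = 0 this was just shown. For j > 0, there are at most 2ℓ such vertices by (S1), and Lemma 6 applies to the bushes of the light ones.

For a set A of light vertices, define its *cost* κ(A) as μ(B(A)) plus the number of skeleton edges leaving A. Deleting the edges that leave A shows that

$$\mu(B(A\cup A'))\le\kappa(A)+\mu(B(A')).\tag{3}$$

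Hence κ is subadditive. Deleting all skeleton edges incident with A and using (S2) gives

$$\kappa(A)\le2\,\omega(A)+\ell.\tag{4}$$

### 4.2 Ordering the heavy vertices

Put R = 22ℓ. Call x ∈ S *pinned* if F contains both a neighbour of u and a neighbour of v within distance R of x. Heavy vertices are pinned.

The next lemma says that a path of pinned vertices, however long, cannot get around a heavy vertex.

**Lemma 7.** Let W be a set of two, three or four heavy vertices. Let E₀ be a set of at most 10ℓ edges, none incident with a twig of a vertex of W. Let 𝒬 be a set of at most three nontrivial paths of pinned vertices, with no inner vertex in W.

Then the k-planar drawing contains internally disjoint simple u–v arcs γ_w, for w ∈ W, such that:

* γ_w passes through w and lies within two spokes of w;
* no edge of E₀ crosses these arcs;
* each path of 𝒬 starts and ends in the same face of their union.

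At an end in W, the last condition refers to a short terminal piece of the path.

*Proof.* Call a vertex of a path in 𝒬 *far* if its distance from W exceeds R. For each far vertex fix two *legs*, one to each pole. A leg consists of at most R edges of F followed by an edge to the pole. Legs avoid W and hence also its twigs.

On a path in a forest, the vertices within distance R of a given vertex form a subpath with at most 2R+1 vertices. So each path of 𝒬 has O(ℓ) non-far vertices and at most five maximal far subpaths.

Protect the edges of E₀, the edges of paths in 𝒬 with a non-far end, and the legs of the end vertices of the maximal far subpaths. These are O(ℓ) edges, with an implied constant independent of C.

For each w ∈ W and each pole, choose one of the θ spokes at random. The expected number of crossings of a chosen spoke with a protected edge or with another chosen spoke is O(kℓ)/θ. For C large this is below 1, so fix a choice with no such crossing. As in Lemma 3, extract simple arcs α_w from u to w and β_w from w to v, and let γ_w be their union.

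Let x and x′ be consecutive far vertices of a path. Their legs to u and the edge xx′ form a closed walk with at most 2R+3 edges. For C large it has fewer than θ crossings, so it misses some w–v spoke. By (F1), it crosses β_w an even number of times.

Sum along a maximal far subpath. The inner legs cancel and the extreme legs are protected, so the subpath crosses β_w an even number of times. The legs to v give the same conclusion for α_w. All other edges of the path are protected. Hence each path of 𝒬 crosses each γ_w an even number of times, and (F2) finishes the proof. ∎

A *link* is a component of the forest induced by the light pinned vertices.

*A link is adjacent to at most two heavy vertices.* Otherwise, apply Lemma 7 to the paths from one vertex of the link to three heavy neighbours. One face would be incident with all three arcs, contrary to (F2).

Call a link with two heavy neighbours a *bridge*.

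*A heavy vertex w is adjacent to at most two bridges.* Otherwise, three bridges lead from w to three other heavy vertices, which are distinct because F is a forest. By Lemma 7, the arc γ_w would share a face with each of three other arcs, again contrary to (F2).

Since F is a forest, the heavy vertices and bridges therefore form disjoint paths. So we can order the heavy vertices as w₁, …, w_h, with h ≥ 0, so that every bridge joins two consecutive ones. (If this fails, the procedure abandons the current k.)

For 0 ≤ i ≤ h, *gap i* is the place between wᵢ and wᵢ₊₁, with gaps 0 and h at the two ends. Gap i is *short* if a bridge joins wᵢ to wᵢ₊₁ and dist(wᵢ,wᵢ₊₁) ≤ ℓ+1. In that case, the wᵢ–wᵢ₊₁ path in F is its *spine*. All other gaps are *long*.

Assign links to gaps as follows.

* A bridge goes to the gap between its two heavy neighbours.
* A link whose only heavy neighbour is wᵢ goes to gap i−1 if that gap is long, and to gap i otherwise.
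* A link with no heavy neighbour goes to gap 0.

**Lemma 8.** Let gap i be short. Let A consist of the vertices of its links that are not on its spine. Then μ(B(A)) = O(kℓ).

*Proof.* Consider the spine of gap i, and also that of gap i−1 if it is short. Take a family of edge-disjoint u–v paths through B(A). At most 2k(ℓ+1) of them cross these spines, and at most 3ℓ have more than ℓ edges.

Suppose some other path P remains. Choose z ∈ A whose bush meets P, and join z to P by at most ℓ edges inside the bush. Let E₀ consist of these edges, P, and the spines.

If z lies in the bridge, apply Lemma 7 with W = {wᵢ,wᵢ₊₁} and the path in the bridge from z to the spine. Then P and the spine run through the same face.

Otherwise, the link of z is adjacent to wᵢ, and gap i−1 is short. Apply Lemma 7 with W = {wᵢ₋₁,wᵢ,wᵢ₊₁} and the path from z to wᵢ. Then P runs through one of the two faces incident with wᵢ, and each of these faces contains one of the two spines.

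In both cases, P and a spine run through one disc, and their ends alternate on its boundary. They must therefore meet. But they share no vertex and do not cross, a contradiction. ∎

### 4.3 Spreading the weight

Put H = 4ℓ. An *anchor* is a skeleton vertex whose depth is divisible by H. For an anchor a, let a⁻ be the anchor H levels above it, with a⁻ = a if a is a root.

The *window* U_a consists of a and its skeleton descendants at distance at most H. Each skeleton edge lies in exactly one window. By (S1):

* **(S4)** Each residue modulo H is the depth of at most ℓ+n/H ≤ 2ℓ skeleton vertices.

Call a function *Lipschitz* if its values on adjacent vertices differ by at most 1. The next lemma is in the spirit of the random stretching used to approximate the bandwidth of trees [9].

**Lemma 9.** We can compute a Lipschitz function ψ: S → {0,…,ℓ} each of whose level sets has weight O(kℓ log n).

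*Proof.* We will choose an even residue p(a) modulo 2ℓ for each anchor a. Let r_a ∈ {0,…,ℓ−1} satisfy 2r_a ≡ p(a⁻)−p(a) modulo 2ℓ. For x ∈ U_a at distance j from a, define

$$\pi(x)=\begin{cases}p(a^-)-j,& j\le r_a,\\ p(a)+j,& j\ge r_a,\end{cases}\pmod{2\ell}.$$

The two formulas agree at j = r_a. Their values at j = 0 and j = H are p(a⁻) and p(a), so overlapping windows agree too. Let ψ(x) be the distance from π(x) to 0 on the cycle ℤ_{2ℓ}. Then ψ is Lipschitz, and it suffices to bound the level sets of π.

For s ∈ ℤ_{2ℓ}, let m_a(s) be the weight of the skeleton descendants of a whose distance from a is at most 2H and is congruent to ±s. Then

$$\omega(\pi^{-1}(s))\le\sum_a m_a(s-p(a)).$$

Let Z be the maximum of ℓ and all the numbers m_a(s). By (2), Z = O(kℓ). Each vertex is counted for at most three anchors and two residues, so Σ_{a,s} m_a(s) ≤ 12n.

Choose the residues p(a) one at a time, each time minimizing

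$$\Phi=\sum_{s}\ \prod_{a\text{ chosen}}\left(1+\frac{m_a(s-p(a))}{Z}\right).$$

Initially Φ = 2ℓ. Averaging over the ℓ possible values of p(a) shows that the step for a multiplies Φ by at most 1+Σ_s m_a(s)/(ℓZ). So at the end

$$\Phi\le 2\ell\exp\bigl(12n/(\ell Z)\bigr)=O(\ell).$$

Since 1+t ≥ 2^t on [0,1], each sum Σ_a m_a(s−p(a)) is at most Z log₂ Φ = O(kℓ log n). ∎

We now divide the vertices of the links in each gap into a sequence of *lanes*, each of cost O(kℓ log n).

**Long gap i.** Let x lie in a link of this gap. Let y and y′ be the vertices of that link adjacent to wᵢ and wᵢ₊₁, respectively. The lanes are numbered 0,…,ℓ, and x goes to lane

$$\min\bigl\{\operatorname{dist}(x,y),\ \max\{\psi(x),\ \ell-\operatorname{dist}(x,y')\}\bigr\}.$$

Omit a term if its vertex y or y′ does not exist. If both exist, then dist(y,y′) ≥ ℓ.

A vertex in lane j has ψ-value j, or distance j+1 from wᵢ, or distance ℓ−j+1 from wᵢ₊₁. So Lemma 9, (2) and (4) bound the cost of the lane.

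**Short gap i.** Let y₀, …, y_t be the inner vertices of the spine, starting next to wᵢ. Put x in lane j if y_j is the nearest of these vertices. By (3), (4) and Lemma 8, the bushes of a lane have μ = O(kℓ). Each lane is connected, after adding wᵢ in the case of lane 0. So by (S3) only O(ℓ) skeleton edges leave it.

In both cases the lane number is Lipschitz on each link. Neighbours of wᵢ lie in the first lane, and neighbours of wᵢ₊₁ lie in the last.

Scan the lanes of each gap in order and merge them into *groups*. Close a group as soon as its weight reaches ℓ or the gap ends. A group consists of one lane together with a set of weight below ℓ. Hence **each group has cost O(kℓ log n)**.

Form a sequence of *positions*. List the groups of gap 0, then ⌈|B(w₁)|/ℓ⌉ positions *reserved* for w₁, then the groups of gap 1, and so on.

Since ω(x) ≤ 2|B(x)| and h ≤ n/(2θ) ≤ ℓ/2, there are at most 2n/ℓ+2h+1 ≤ 3ℓ+1 positions. Number them from 0, so that every position is less than H.

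For a light pinned vertex x, let g(x) be the position of its group. The function g is Lipschitz and never takes a reserved value.

### 4.4 Placing all vertices

Call a window U_a *mixed* if B(U_a) touches both poles. Put τ(a) = H if U_a is mixed or if some U_b with b⁻ = a is mixed. Otherwise put τ(a) = 0. For x ∈ U_a at distance j from a, set

$$f(x)=\tau(a^-)+\frac jH\bigl(\tau(a)-\tau(a^-)\bigr).$$

This defines an integer-valued Lipschitz function on S. It equals H throughout every mixed window.

Suppose x ∈ U_a and f(x) > 0. Then some mixed window lies entirely within distance 3H of a⁻, and x is within distance 2H of a⁻. So both poles have a neighbour within distance 5H+ℓ = 21ℓ of x. Thus **if f(x) > 0, then x and all its skeleton neighbours are pinned**.

For light x, define

$$\varphi(x)=\begin{cases}\min\{g(x),f(x)\},&x\text{ pinned},\\0,&\text{otherwise.}\end{cases}$$

This function has three properties.

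1. *It is Lipschitz on the light vertices.* This is clear on an edge with two pinned ends. On any other edge, f and φ vanish at both ends.
2. *If x is adjacent to a heavy vertex w, then φ(x) immediately precedes or follows the positions reserved for w.* Indeed, the window containing the edge xw is mixed, so φ(x) = g(x).
3. *If φ(x) is reserved, then x lies in exactly one window, and that window is not mixed.* Indeed, φ(x) = f(x) is then strictly between 0 and H, whereas f takes only the values 0 and H on anchors.

We next build a plane *host graph*. An unreserved position j has one *middle station*, at the point (j,0). A reserved position j has an *upper station* at (j,1) and a *lower station* at (j,−1). Join stations at consecutive positions, except that upper and lower stations are never joined to each other.

The stations reserved for wᵢ and the two neighbouring middle stations form a cycle. Put wᵢ inside this cycle and join it to every station on the cycle. Put u above everything and join it to all middle and upper stations. Put v below and join it to all middle and lower stations. This graph is plane, with u and v on its outer face.

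Assign the non-heavy vertices of F to stations as follows.

* The bush of a light vertex x goes to position φ(x). If that position is reserved, use the upper station when the bushes of x's window do not touch v. Otherwise use the lower station; by property 3, these bushes then do not touch u.
* The twigs of wᵢ that touch both poles go to the middle station just before the positions reserved for wᵢ.
* The other twigs of wᵢ go to its upper stations if they do not touch v, and otherwise to its lower stations. Put at most ℓ twigs in each station.

Let V_s be the set assigned to station s. Adjacent light vertices at reserved positions lie in the same window, so they are on the same side. Together with properties 1 and 2, this shows that **every edge of G either lies inside one set V_s or corresponds to an edge of the host graph**.

**Lemma 10.** For each station s, both μ(V_s) and the number of edges of F leaving V_s are O(kℓ log n).

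*Proof.* Let j be the position of s. Twigs of heavy vertices form separate components of F[V_s]. By (1) and the assignment rule, they contribute O(kℓ) to both quantities.

Let A = g⁻¹(j), which is a group or is empty. Let A′ be the set of light vertices with f < H. Every light vertex at s belongs to A ∪ A′.

Delete the edges from anchors to their parents, of which there are at most 2ℓ by (S4). Each remaining component lies in the bushes of a single window. If it meets A′, that window is not mixed. Hence μ(B(A′)) ≤ 2ℓ, and (3) gives the bound on μ(V_s).

The station is adjacent to at most two heavy vertices, which account for O(ℓ) skeleton edges by (S3).

Any other skeleton edge leaving V_s joins light vertices with φ-values j and j±1. One of these values is positive, so both ends are pinned. Since φ = min{g,f} at both ends, one of g and f takes the value j at exactly one end.

For g, there are at most κ(A) such edges. For f, the edge lies in a window where f is not constant, so it has an end whose depth is ±j modulo H. By (S4) and (S2), there are O(ℓ) such edges. ∎

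### 4.5 The drawing

For each station s, compute a minimum u–v edge cut in G[V_s ∪ {u,v}]. Call its edges, together with the edges of F leaving V_s, *special at s*. By Lemma 10 there are at most q = O(kℓ log n) of them. Call their at most 2q ends in V_s *terminals*.

After the special edges are removed, each tree remaining in V_s is joined to at most one pole. Assign the tree to that pole. If it is joined to neither, assign it to any pole adjacent to s.

Replace each station by a small disc and each host edge by a narrow corridor. Inside the disc, draw the trees assigned to u side by side near the corridor to u, as described next. Draw the trees assigned to v in mirror image near the corridor to v. Leave an empty band between them that reaches all the other corridors.

Take a tree assigned to u. Let its *core* be the smallest subtree containing its terminals, or any single vertex if it has none. Root the core at a leaf and place its vertices on a horizontal line in depth-first preorder. Draw its edges as semicircles below the line.

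These semicircles do not cross each other. A vertical line between two consecutive vertices meets at most 2q of them, because the edges it meets lead into disjoint subtrees, each containing a terminal.

For each core vertex x, consider x, the non-core subtrees hanging from it, and their non-special edges to u. A tree plus one vertex is planar, even if we add the edge xu. So this graph can be drawn without crossings with x and u on its outer face. Draw it in a narrow strip above x, with its edges to u running in parallel along the corridor.

Finally, lead the special edges almost vertically from their terminals into the empty band. Each end crosses O(q) semicircles, and each semicircle is crossed O(q) times. Inside the band, route each special edge as a chord to its other end or to its corridor, so that any two chords cross at most once. A special edge to a pole runs beside the other edges in that corridor. No crossings occur inside corridors.

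Every edge visits at most two discs and has O(q) crossings in each. The drawing therefore has O(k√n log n) crossings per edge, and all steps take polynomial time. This proves Theorem 2. ∎

## 5. What remains open

A k-planar graph has O(√k·n) edges [4], so any straight-line drawing in general position is an O(n)-approximation for a non-planar graph. Hence, unless P = NP, the optimal approximation exponent for general graphs lies between 1/2 and 1. We have shown that it equals 1/2 when fvs(G) ≤ 2. Whether it equals 1/2 for all graphs remains open.

## References

1. M. J. Bannister, S. Cabello, D. Eppstein. Parameterized complexity of 1-planarity. *J. Graph Algorithms Appl.* 22 (2018).
2. S. Cabello, B. Mohar. Adding one edge to planar graphs makes crossing number and 1-planarity hard. *SIAM J. Comput.* 42 (2013).
3. T. Feder, P. Hell. List homomorphisms to reflexive graphs. *J. Combin. Theory Ser. B* 72 (1998).
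4. J. Pach, G. Tóth. Graphs drawn with few crossings per edge. *Combinatorica* 17 (1997).
5. M. R. Garey, R. L. Graham, D. S. Johnson, D. E. Knuth. Complexity results for bandwidth minimization. *SIAM J. Appl. Math.* 34 (1978).
6. M. R. Garey, D. S. Johnson. *Computers and Intractability.* Freeman, 1979.
7. T. Gima, Y. Kobayashi, Y. Okada. Structural parameterizations of k-planarity. arXiv:2506.10717 (2025).
8. A. Grigoriev, H. L. Bodlaender. Algorithms for graphs embeddable with few crossings per edge. *Algorithmica* 49 (2007).
9. A. Gupta. Improved bandwidth approximation for trees and chordal graphs. *J. Algorithms* 40 (2001).
10. Y. Kobayashi, Y. Okada, A. Wolff. Recognizing 2-layer and outer k-planar graphs. *Proc. SoCG 2025.*
11. V. P. Korzhik, B. Mohar. Minimal obstructions for 1-immersions and hardness of 1-planarity testing. *J. Graph Theory* 72 (2013).
12. T. J. Schaefer. The complexity of satisfiability problems. *Proc. STOC 1978.*
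13. W. T. Tutte. Toward a theory of crossing numbers. *J. Combin. Theory* 8 (1970).
14. J. C. Urschel, J. Wellens. Testing gap k-planarity is NP-complete. *Inform. Process. Lett.* 169 (2021); arXiv:1907.02104.
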